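\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{latexsym,amsfonts,amssymb,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}

\newcommand{\re}{\hat{X}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\Lest}{\hat{\overline{L}}}
\newcommand{\noti}{{\setminus i}}
\newcommand{\eop}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{A short proof that one can denoise as well as \\ the best of any two denoisers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any two sequences of denoisers for the binary symmetric channel,
Ordentlich constructed a randomized denoiser whose expected loss is
asymptotically no larger than that of the better of the two, uniformly
over clean sequences. The construction flips a small random fraction of
the noisy bits and chooses between the denoisers by estimating their
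losses. The hard part of its analysis is the concentration of the loss
estimates, originally obtained from a bound on total influence. We show
that the estimation error is the conditional expectation of a sum of
conditionally independent, centered terms, so that concentration follows
from Jensen's inequality. This gives a short, self-contained proof of the
theorem, for the same denoiser and the same range of parameters. It also
gives an explicit bound on the excess loss, of order $n^{-1/6}$ at block
length $n$ for a suitable flip probability.
\end{abstract}

\section{Problem statement}
A clean sequence $x^n\in\{0,1\}^n$, fixed but unknown, is sent through a
binary symmetric channel (BSC) with known crossover probability
$\delta\in(0,1)$, $\delta\neq 1/2$. The outputs $Z_1,\ldots,Z_n$ are thus
independent, with $\Pr(Z_i=a)=\Pi(x_i,a)$, where $\Pi(x,a)$ equals
$1-\delta$ if $a=x$ and $\delta$ otherwise. A \emph{denoiser} is any map
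$\re:\{0,1\}^n\to\{0,1\}^n$. Writing $\re(z^n)[i]$ for its $i$-th output
symbol, its loss is
\[
L_{\re}(x^n,z^n)=\frac1n\sum_{i=1}^n\Lambda\big(x_i,\re(z^n)[i]\big),
\]
where $\Lambda$ is the Hamming loss or any other per symbol loss with
values in $[0,1]$. Two arbitrary denoisers $\re_1,\re_2$ are given for each
$n$. The goal is a denoiser $\re_U$, possibly randomized, such that
\begin{equation}
\limsup_{n\to\infty}\,\max_{x^n}\Big[E\,L_{\re_U}(x^n,Z^n)
-\min_{j\in\{1,2\}}E\,L_{\re_j}(x^n,Z^n)\Big]\le 0 .
\label{eq:goal}
\end{equation}

For sliding window denoisers, this is achieved by DUDE~\cite{dude}. The
unrestricted problem was solved by Ordentlich~\cite[Theorem~6]{ord}, whose
proof is the only earlier one known to us. (Its conclusion is written with
``$=0$'', which must be read as in~(\ref{eq:goal}); see
Remark~\ref{rem:statement}.) The central step there bounds the total
influence of a smoothed Boolean function, by reducing it to an $L_1$
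distance between two mixture distributions and integrating a tail
inequality. The influence bound is then used to control the correlations
between per symbol estimation errors. We keep the denoiser and the outline
of~\cite{ord}, but replace this entire step with
Proposition~\ref{prop:holdout} below, whose proof takes a few lines. We
also replace the typical set argument in the remaining part of~\cite{ord}
with the standard $\chi^2$ computation for product
measures~\cite[Section~2.4]{tsy}.

The ingredients of our argument are familiar from other settings.
Representing bit flips by resampling is standard in the analysis of
Boolean functions~\cite{odonnell}. Hiding some coordinates from a denoiser
and testing it on them is the principle of Noise2Self~\cite{n2s}, and the
coupled bootstrap~\cite{cb} uses added noise to the same end in the
Gaussian case. An average of hold-out estimates is compared with a single
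one in~\cite{bkl}, and restricting a sum to a random subset before applying
Jensen's inequality is the usual proof of decoupling~\cite{ver}. Our
contribution is the observation that the error of the estimator
in~\cite{ord} is already, exactly, an average of hold-out errors. No result
from these works is assumed below.

\section{The loss estimator}
Let
\[
h(x,a)=\begin{cases}(1-\delta)/(1-2\delta), & a=x,\\
-\delta/(1-2\delta), & a\neq x,\end{cases}
\qquad\qquad c=1+\frac{1}{|1-2\delta|}.
\]
The only properties of $h$ that we need are
\begin{equation}
\sum_a\Pi(x',a)\,h(x,a)=1(x=x')
\qquad\mbox{and}\qquad 1+\sum_x|h(x,a)|\le c,
\label{eq:h}
\end{equation}
both of which are immediate. Suppose that a denoising scheme, on observing
$z^n$, suffers loss $\ell_i(x,z^n)$ at position $i$ if the clean symbol
there is $x$. The estimator of~\cite{filt,ctx} estimates its average loss
$\frac1n\sum_i\ell_i(x_i,z^n)$, without access to $x^n$, by
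\begin{equation}
\frac1n\sum_{i=1}^n\sum_x h(x,z_i)\sum_b\Pi(x,b)\,
\ell_i\big(x,(z^{i-1},b,z_{i+1}^n)\big).
\label{eq:est}
\end{equation}
Following whichever of $\re_1,\re_2$ has the smaller estimate does not
achieve~(\ref{eq:goal}) in general~\cite{ord}. The remedy found
in~\cite{ord} is to smooth the denoisers first.

\section{Smoothing and selection}
Let $0<q\le 1/2$, and let $W^n$ be i.i.d.\ Bernoulli-$q$, independent of
$Z^n$. The smoothed version of a denoiser $\re$ outputs
$\re(z^n\oplus W^n)$, where $\oplus$ is componentwise addition modulo two.
Averaged over $W^n$, its losses are
\begin{equation}
\ell_i(x,z^n)=E\,\Lambda\big(x,\re(z^n\oplus W^n)[i]\big),
\qquad
\Lbar_{\re}(x^n,z^n)=\frac1n\sum_{i=1}^n\ell_i(x_i,z^n).
\label{eq:smoothed}
\end{equation}
Let $\Lest_{\re}(z^n)$ be the estimate~(\ref{eq:est}) formed from these
$\ell_i$. The key fact, proved in Section~\ref{sec:key}, is that this
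estimate is accurate as soon as $nq$ is large.

\begin{Lemma}
\label{lem:key}
For every denoiser $\re$ and every $x^n$,
\[
E\Big[\big(\Lest_{\re}(Z^n)-\Lbar_{\re}(x^n,Z^n)\big)^2\Big]\le\frac{c^2}{2nq}.
\]
\end{Lemma}

On the other hand, smoothing has little effect on the expected loss as long
as $nq^2$ is small. Put $\kappa=(1-2\delta)^2/(\delta(1-\delta))$.

\begin{Lemma}
\label{lem:close}
For every denoiser $\re$ and every $x^n$,
\[
\big|E\,\Lbar_{\re}(x^n,Z^n)-E\,L_{\re}(x^n,Z^n)\big|\le\sqrt{e^{\kappa nq^2}-1}.
\]
\end{Lemma}

The randomized denoiser of~\cite{ord} is
\[
\re_{RU}(z^n)=\re_{J(z^n)}(z^n\oplus W^n),
\qquad J(z^n)=\arg\min_{j\in\{1,2\}}\Lest_{\re_j}(z^n),
\]
with ties broken by any fixed rule. The two lemmas give the main theorem
of~\cite{ord} in the following quantitative form.

\begin{Theorem}
\label{thm:main}
For all $n$, all $0<q\le1/2$, all denoisers $\re_1,\re_2$ and all $x^n$,
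\begin{equation}
E\,L_{\re_{RU}}(x^n,Z^n)-\min_{j\in\{1,2\}}E\,L_{\re_j}(x^n,Z^n)
\le c\sqrt{\frac{2}{nq}}+\sqrt{e^{\kappa nq^2}-1},
\label{eq:main}
\end{equation}
where the first expectation is over both $Z^n$ and $W^n$. In particular, if
$q=n^{-\nu}$ with $1/2<\nu<1$, then $\re_{RU}$ satisfies~(\ref{eq:goal}).
For $\nu=2/3$ the bound is $O(n^{-1/6})$.
\end{Theorem}

\noindent{\bf Proof:}
Abbreviate $\Lbar_j=\Lbar_{\re_j}(x^n,Z^n)$, $\Lest_j=\Lest_{\re_j}(Z^n)$
and $J=J(Z^n)$. Since $J$ minimizes $\Lest_j$,
\[
\Lbar_J\le\min_j\Lbar_j+|\Lest_1-\Lbar_1|+|\Lest_2-\Lbar_2| .
\]
As $J$ depends only on $Z^n$, the expected loss of $\re_{RU}$ is
$E\,\Lbar_J$. Lemma~\ref{lem:key} and the Cauchy--Schwarz inequality
therefore give
\begin{equation}
E\,L_{\re_{RU}}(x^n,Z^n)\le E\min_j\Lbar_j+c\sqrt{\frac{2}{nq}} .
\label{eq:oracle}
\end{equation}
Now~(\ref{eq:main}) follows from $E\min_j\Lbar_j\le\min_jE\,\Lbar_j$ and
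Lemma~\ref{lem:close}. If $q=n^{-\nu}$ with $1/2<\nu<1$, then $q\le1/2$ for
$n\ge4$, and the right side of~(\ref{eq:main}) is
$O(n^{-(1-\nu)/2}+n^{1/2-\nu})=o(1)$.
\eop

\noindent{\bf Proof of Lemma~\ref{lem:close}:}
The sequence $Y^n=Z^n\oplus W^n$ is the output of a BSC with input $x^n$
and crossover probability $\delta'=\delta+q(1-2\delta)$. By independence of
the coordinates, the likelihood ratio $R=P_{Y^n}(Z^n)/P_{Z^n}(Z^n)$
satisfies
\[
E\,R=1,\qquad
E\,R^2=\Big(\frac{\delta'^2}{\delta}+\frac{(1-\delta')^2}{1-\delta}\Big)^n
=(1+\kappa q^2)^n\le e^{\kappa nq^2}.
\]
With $L=L_{\re}(x^n,Z^n)\in[0,1]$, we have
$E\,\Lbar_{\re}(x^n,Z^n)=E\,L_{\re}(x^n,Y^n)=E[RL]$. The quantity to be
bounded is thus $|E[(R-1)L]|\le E|R-1|\le\sqrt{E\,R^2-1}$.
\eop

\begin{Remark}
\label{rem:statement}
The inequality in~(\ref{eq:goal}) is also what the proof in~\cite{ord}
establishes, and it can be strict. Take Hamming loss, $\delta<1/2$ and
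$\re_j(z^n)[i]=z_i\oplus z_1\oplus(j-1)$. For every $x^n$, both denoisers
err at each $i\ge2$ with probability at least $2\delta(1-\delta)$. But for
$j=z_1+1$ the smoothed output is $z_i\oplus W_i\oplus W_1$, so
$E\min_j\Lbar_j\le\delta+2q$. By~(\ref{eq:oracle}), the left side
of~(\ref{eq:goal}) for $\re_{RU}$ is at most $-\delta(1-2\delta)<0$.
\end{Remark}

\begin{Remark}
The restrictions on $\delta$, implicit in~\cite{ord}, are needed. For
$\delta=1/2$ the estimator is undefined. For $\delta=0$, let both denoisers
map $0^n$ to $0^n$ and everything else to $1^n$. On $x^n=0^n$ their Hamming
loss is $0$, while the expected loss of $\re_{RU}$ is
$1-(1-n^{-\nu})^n\to1$. The case $\delta=1$ is symmetric.
\end{Remark}

\section{Proof of Lemma~\ref{lem:key}}
\label{sec:key}
Flipping a bit with probability $q$ is the same as overwriting it with a
fair coin with probability $p=2q$. Accordingly, let
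$S\subseteq\{1,\ldots,n\}$ contain each index independently with
probability $p$, and let $U^n$ be i.i.d.\ fair bits, with $Z^n$, $S$ and
$U^n$ independent. Set
\begin{equation}
Y_i=\begin{cases}U_i,& i\in S,\\ Z_i,& i\notin S.\end{cases}
\label{eq:overwrite}
\end{equation}
Then $(Z^n,Y^n)$ has the same distribution as $(Z^n,Z^n\oplus W^n)$. The
advantage of this description is that $Y^n$ reveals nothing about the
overwritten symbols, so they can serve as a hold-out sample. We write
$y_\noti$ for $y^n$ with its $i$-th coordinate deleted.

\begin{Proposition}
\label{prop:holdout}
Let $F_1,\ldots,F_n$ be functions with $|F_i|\le c$ and
$E\,F_i(Z_i,y_\noti)=0$ for every fixed $y_\noti$. Then
\[
D=\sum_{i=1}^nE\big[F_i(Z_i,Y_\noti)\,\big|\,Z^n\big]
\qquad\mbox{satisfies}\qquad E\,D^2\le\frac{c^2n}{p}.
\]
\end{Proposition}

\noindent{\bf Proof:}
Consider the sum over the overwritten positions only,
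\[
T=\sum_{i\in S}F_i(Z_i,Y_\noti).
\]
The event $\{i\in S\}$ has probability $p$ and is independent of
$(Z^n,Y_\noti)$. Hence $E[T\,|\,Z^n]=pD$.

Given $S$, the sequence $Y^n$ is a function of $U^n$ and
$(Z_k)_{k\notin S}$. So, given $(S,Y^n)$, the symbols $Z_i$ with $i\in S$
are still independent and have their original distributions. The terms of
$T$ are then independent, centered and bounded by $c$, whence
$E[T^2\,|\,S,Y^n]\le c^2|S|$. By Jensen's inequality,
\[
p^2E\,D^2\le E\,T^2\le c^2E|S|=c^2np,
\]
as claimed.
\eop

\noindent{\bf Proof of Lemma~\ref{lem:key}:}
It remains to write the estimation error in the form $D/n$. Averaging over
the $i$-th flip alone, let
\[
\lambda_i(x,b,y_\noti)=
E\,\Lambda\big(x,\re(y^{i-1},b\oplus W_i,y_{i+1}^n)[i]\big)\in[0,1].
\]
Averaging over the other flips as well recovers~(\ref{eq:smoothed}): for
all $x$ and $b$,
\begin{equation}
\ell_i\big(x,(Z^{i-1},b,Z_{i+1}^n)\big)
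=E\big[\lambda_i(x,b,Y_\noti)\,\big|\,Z^n\big].
\label{eq:tower}
\end{equation}
Now define
\[
F_i(a,y_\noti)=\sum_xh(x,a)\sum_b\Pi(x,b)\,\lambda_i(x,b,y_\noti)
\;-\;\lambda_i(x_i,a,y_\noti).
\]
By~(\ref{eq:est}), (\ref{eq:smoothed}) and~(\ref{eq:tower}), the
corresponding $D$ equals $n\big(\Lest_{\re}(Z^n)-\Lbar_{\re}(x^n,Z^n)\big)$.
The second part of~(\ref{eq:h}) gives $|F_i|\le c$. The first part says
that $E\,h(x,Z_i)=1(x=x_i)$, so the two terms of $F_i(Z_i,y_\noti)$ have
the same mean $\sum_b\Pi(x_i,b)\lambda_i(x_i,b,y_\noti)$, and
$E\,F_i(Z_i,y_\noti)=0$. Proposition~\ref{prop:holdout} now yields
$E(D/n)^2\le c^2/(np)=c^2/(2nq)$.
\eop

\begin{Remark}
Other discrete memoryless channels are left for future work in~\cite{ord},
and the same proof covers many of them. Let $\Pi$ be a channel on finite
alphabets with linearly independent rows, so that~(\ref{eq:h}) holds for
some $h$ and $c$. Suppose that some output symbol $a_*$ has
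$\alpha=\min_x\Pi(x,a_*)>0$, as for the erasure channel. Smooth by applying
the denoiser to the sequence $Y^n$ of~(\ref{eq:overwrite}) with every
$U_i=a_*$. The proof of Proposition~\ref{prop:holdout} is unchanged. In the
definition of $\lambda_i$, replace $b\oplus W_i$ by a symbol equal to $a_*$
with probability $p$ and to $b$ otherwise; Lemma~\ref{lem:key} then holds
with the bound $c^2/(np)$. In the proof of Lemma~\ref{lem:close},
$R=\prod_i\big(1-p+p\,1(Z_i=a_*)/\Pi(x_i,a_*)\big)$, so
$E\,R^2\le(1+p^2/\alpha)^n$. The excess loss is therefore at most
$2c/\sqrt{np}+\sqrt{e^{np^2/\alpha}-1}$, and~(\ref{eq:goal}) holds for
$p=n^{-\nu}$ with $1/2<\nu<1$.
\end{Remark}

\begin{thebibliography}{10}

\bibitem{dude}
T.~Weissman, E.~Ordentlich, G.~Seroussi, S.~Verd\'u, and M.~J. Weinberger,
``Universal discrete denoising: Known channel,''
\emph{IEEE Trans. Inf. Theory}, vol.~51, no.~1, pp.~5--28, 2005.

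\bibitem{ord}
E.~Ordentlich, ``Denoising as well as the best of any two denoisers,''
arXiv:2007.05905, 2020. Abbreviated version in \emph{Proc. IEEE Int. Symp.
Inf. Theory}, Istanbul, 2013.

\bibitem{tsy}
A.~B. Tsybakov, \emph{Introduction to Nonparametric Estimation}.
Springer, 2009.

\bibitem{odonnell}
R.~O'Donnell, \emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem{n2s}
J.~Batson and L.~Royer, ``Noise2Self: Blind denoising by
self-supervision,'' in \emph{Proc. Int. Conf. Machine Learning}, 2019.
arXiv:1901.11365.

\bibitem{cb}
N.~L. Oliveira, J.~Lei, and R.~J. Tibshirani, ``Unbiased risk estimation in
the normal means problem via coupled bootstrap techniques,''
arXiv:2111.09447, 2021.

\bibitem{bkl}
A.~Blum, A.~Kalai, and J.~Langford, ``Beating the hold-out: Bounds for
$K$-fold and progressive cross-validation,'' in \emph{Proc. 12th Conf.
Computational Learning Theory}, 1999, pp.~203--208.

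\bibitem{ver}
R.~Vershynin, ``A simple decoupling inequality in probability theory,''
expository note,
\texttt{www.math.uci.edu/\~{}rvershyn/papers/decoupling-simple.pdf}.

\bibitem{filt}
T.~Weissman, E.~Ordentlich, M.~J. Weinberger, A.~Somekh-Baruch, and
N.~Merhav, ``Universal filtering via prediction,''
\emph{IEEE Trans. Inf. Theory}, vol.~53, no.~4, 2007.

\bibitem{ctx}
E.~Ordentlich, M.~J. Weinberger, and T.~Weissman, ``Multi-directional
context sets with applications to universal denoising and compression,'' in
\emph{Proc. IEEE Int. Symp. Inf. Theory}, 2005.

\end{thebibliography}

\end{document}
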